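\documentclass{amsart}
\usepackage{amssymb}

\newcommand\R{{\mathbf R}}
\newcommand\eps{\varepsilon}
\newcommand\MM{{\mathcal M}}
\newcommand\TT{{\mathcal T}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Global regularity under a one-sided growth condition]{Global regularity for spherically symmetric defocusing wave equations under a one-sided growth condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that smooth spherically symmetric solutions of $\Box u=f(u)$ in three space dimensions are global, for a class of defocusing nonlinearities whose growth is restricted for only one sign of $u$. As $u\to+\infty$ the function $f$ must be monotone, but may grow arbitrarily fast. As $u\to-\infty$ it may grow like $|u|^5\log^2|u|$, or like $|u|^5\log^5|u|$ under a condition of Morawetz type. The main tool is an $L^q$ estimate along light rays whose constant does not depend on the monotone part of $f$.
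\end{abstract}

\maketitle

\section{Introduction}

This paper concerns smooth solutions $u:I\times\R^3\to\R$ of the wave equation
\begin{equation}\label{nlw}
\Box u=f(u),\qquad \Box:=-\partial_t^2+\Delta .
\end{equation}
Here $f$ is smooth, vanishes at the origin, and is defocusing in the sense that $uf(u)\ge0$ for large $|u|$. Solutions with compact support in space conserve the energy
$$ \int_{\R^3}\frac12|\partial_tu|^2+\frac12|\nabla u|^2+F(u)\,dx,\qquad F(u):=\int_0^uf(v)\,dv. $$

The classical regularity theory ends at quintic growth. J\"orgens \cite{jorgens} treated the subcritical powers. The critical equation $\Box u=u^5$ was treated by Struwe \cite{struwe} for spherically symmetric data and by Grillakis \cite{grillakis} in general. Building on \cite{gsv}, Tao \cite{tao-log} proved global regularity for spherically symmetric data when
$$ f(u)=u^5\log^\gamma(2+u^2) $$
and $\gamma=1$, and Shih \cite{shih} extended this to $\gamma\le4/3$. Related results cover a $\log\log$ factor without symmetry \cite{roy}, partial symmetry in four dimensions \cite{bd}, and powers $5+\delta$ with $\delta$ depending on the data \cite{ch}. On the other hand, supercritical defocusing equations can blow up. This is known for systems in three dimensions \cite{tao-system} and for real scalar equations in higher dimensions \cite{cip}, \cite{swz}.

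The regularity theorems just listed bound $|f(u)|$ for both signs of $u$. We show that in spherical symmetry one of the two bounds can be dropped altogether.

\begin{theorem}\label{main}
Let $f\in C^\infty(\R)$ with $f(0)=0$. Suppose that, for some $M\ge2$, we have $uf(u)\ge0$ for $|u|\ge M$ and $f$ is nondecreasing on $[M,\infty)$. Suppose also that one of the following holds for some $C,\kappa>0$:
\begin{itemize}
\item[(i)] $|f(u)|\le C|u|^5\log^2|u|$ for $u\le-M$;
\item[(ii)] $uf(u)\ge(2+\kappa)F(u)>0$ for $|u|\ge M$, and
$$|f(u)|\le C\big(F(u)\log(2+F(u))\big)^{5/6}\quad\hbox{for }u\le-M.$$
\end{itemize}
Then for all spherically symmetric $u_0,u_1\in C^\infty(\R^3)$, equation \eqref{nlw} has a unique solution $u\in C^\infty(\R\times\R^3)$ with $(u,\partial_tu)|_{t=0}=(u_0,u_1)$.
\end{theorem}

The two signs can be exchanged by passing to $-u$. Case (i) includes every smooth nondecreasing $f$ with $f(0)=0$ and
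$$f(u)\ge-C\big(1+|u|^5\log^2(2+u^2)\big).$$
It contains the regularity theorems of \cite{tao-log} and \cite{shih}, and it does not need the inequality $uf\ge2F$ on which the Morawetz estimate rests. Case (ii) includes
$$ f(u)=u^5\log^\gamma(2+u^2)+g(u),\qquad 0\le\gamma\le5, $$
whenever $g$ is smooth, $g(0)=0$, $g$ is bounded on $(-\infty,0]$, and $g(u)/u^2$ is nonnegative and nondecreasing for large positive $u$. Indeed, in this situation $uf\ge3F-O(1)$, and $F$ is comparable to $u^6\log^\gamma|u|$ as $u\to-\infty$. For example, the equations
$$ \Box u=u^5+e^u-1\qquad\hbox{and}\qquad \Box u=u^5\log^5(2+u^2)+e^{e^u}-e $$
are globally regular for all smooth spherically symmetric data, although their nonlinearities exceed every power.

To describe the proof, write $f=f_1+f_2$, where $f_1\ge0$ is the unrestricted monotone part. The fundamental solution is positive, so $f_1$ can only push $u$ down. (This positivity was used in \cite{bs} to construct particular large solutions of supercritical equations.) That observation does not suffice, because negative values of $u$ activate $f_2$, which pushes $u$ up again. The new ingredient is Lemma \ref{key}. It bounds the total force exerted by $f_1$ along incoming light rays, in every $L^q$ with $1<q<\infty$, in terms of the data and of $f_2$ alone. Its proof shows that the intervals forming the superlevel sets of $u$ on outgoing rays have bounded overlap once a fraction of each is discarded. The conclusion then follows by the duality argument with the maximal function familiar from the covering lemma of C\'ordoba and Fefferman \cite{cf}. The closest estimates we know of are the Lipschitz bounds for the one-dimensional obstacle problem \cite{ff} and high exponent limit \cite{tao-high}. Norms of $L^q$ type for derivatives of $|x|u$ were used for supercritical equations in \cite{dr}.

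Lemma \ref{key} allows us to study a first singularity through the energy flux on its backward light cone, as in \cite{struwe}, \cite{grillakis}. In case (i) we choose a scale at which the flux is small, and propagate this smallness from the cone to the axis. On the way we must exclude a static tail of the form $\mathrm{const}/|x|$, a step reminiscent of the rigidity arguments of \cite{dkm}. In case (ii) the flux may be too large for this at every scale. We show instead that it controls a thin layer inside the cone, and deduce a differential inequality for the energy in the cone. Here we use the splitting into inward and outward energies (see \cite{shen}) and an $r$-weighted estimate of the type introduced in \cite{daf}.

The argument depends on spherical symmetry throughout, and we have not been able to remove that assumption. It does not apply to the odd powers $|u|^{p-1}u$ with $p>5$. We do not address scattering, or the optimality of the exponents of the logarithm.

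\section{Notation and the one-sided estimate}

By finite speed of propagation and time reversal, it is enough to treat compactly supported data and positive times. The smooth local solution can be continued as long as it stays bounded \cite{sogge}. We assume for contradiction that its maximal time of existence $T$ is finite. A dilation of spacetime multiplies $f$ by a positive constant, which preserves the hypotheses, so we may take $T=4$.

We write $X\lesssim Y$ for $X\le CY$, where $C$ may depend on $f$ and on the solution, but not on the scales and points chosen below. We put $y_\pm:=\max(\pm y,0)$, and $\MM$ is the uncentered Hardy--Littlewood maximal operator on $\R$, functions on an interval being extended by zero.

Since $F$ is bounded below and $u$ has bounded support, conservation of energy gives $\|\nabla u(t)\|_{L^2}\lesssim1$. By the radial Sobolev inequality,
\begin{equation}\label{strauss}
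|u|\lesssim r^{-1/2}\qquad(0\le t<T,\ r:=|x|).
\end{equation}
From now on we add a constant to $F$ so that $F\ge2$.

We use the null coordinates
$$ a:=\tfrac12(T-t+r),\qquad b:=\tfrac12(T-t-r),\qquad r=a-b. $$
Thus $b$ is constant on incoming rays, $a$ is constant on outgoing rays, and $b=0$ is the backward light cone of $(T,0)$. The function $w:=ru$ vanishes on the axis $a=b$ and satisfies
\begin{equation}\label{null}
w_{ab}=-rf(u),\qquad u(a,b)=-\frac1r\int_b^aw_b(a,b')\,db'.
\end{equation}
Inside an integral, $r$ and $u$ are evaluated at the point of integration.

Set $f_2(u):=f(\min(u,M))$ and $f_1:=f-f_2$. Then $f_1$ is nondecreasing and vanishes on $(-\infty,M]$. For $b\le a\le c$ define
$$ P_c(a,b):=\int_a^crf_1(u(a',b))\,da',\quad N_c(a,b):=|w_b(c,b)|+\int_a^cr|f_2(u(a',b))|\,da'. $$
Both are nonnegative and nonincreasing in $a$, and $P_c$ is nondecreasing in $c$. By \eqref{null},
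\begin{equation}\label{PN}
|w_b-P_c|\le N_c .
\end{equation}

We record two bounds for $f_2$. In case (ii), if $y\ge0$ and $u\ge v-y$, then
\begin{equation}\label{lip}
|f_2(u)|\lesssim\ell^{5/6}F(v)^{5/6}+\ell^5y^5,\qquad\ell:=\log(2+|u|+|v|).
\end{equation}
To see this, let $H(u):=F(\min(u,M))^{1/6}\le F(u)^{1/6}$. By hypothesis, both $|f_2|/H^5$ and $|H'|$ are $O(\log^{5/6}(2+H))$. Hence $H^{1/2}$ is Lipschitz, and $\log(2+H(u))\lesssim\log(2+|u|)$. Moreover $H(u)\lesssim H(v)$ when $u\ge v$, since $H$ is nonincreasing on $(-\infty,-M]$ and comparable to $1$ elsewhere. Therefore $H(u)\lesssim H(v)+\ell^{5/6}y$, which gives \eqref{lip}. The second bound is
\begin{equation}\label{growth}
|f_2(u)|\lesssim1+u_-^5\log^\gamma(2+u_-),
\end{equation}
with $\gamma=2$ in case (i) and $\gamma=5$ in case (ii). In the latter case it follows from \eqref{lip} with $v=0$, because $f_2$ is bounded on $[0,\infty)$.

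The next lemma is the only place where monotonicity is used.

\begin{lemma}\label{key}
Let $1<q<\infty$, and let $u$ be smooth on
$$Q:=\{a_1\le a\le c,\ b_1\le b\le\min(a,b_2)\}.$$
Suppose that $w_b\ge P_c-\Lambda(b)$ on $Q$, where $\Lambda\ge0$. Then the following hold with constants depending only on $q$.
\begin{itemize}
\item[(a)] If $a_1=b_1$ and $b_2=c$, so that $Q$ is a triangle, then
$$\|P_c(b,b)\|_{L^q(b_1,c)}\lesssim\|\Lambda\|_{L^q(b_1,c)}.$$
\item[(b)] If $b_2=b_1+2\rho$, $a_1\ge b_1+4\rho$ and $\Lambda$ is constant, then
$$\Big(\frac1\rho\int_{b_1}^{b_1+\rho}P_c(a_1,b)^q\,db\Big)^{1/q}\lesssim\Lambda+\frac B\rho,$$
where $B$ is the smaller of $|w(a_1,b_2)-w(a_1,b_1+\rho)|$ and $\sup_{a_1\le a\le c}w_+(a,b_2)$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $a$ and a level $y\ge M$. Let $J$ be a component of
$$\{b\in[b_1,\min(a,b_2)]:u(a,b)>y\},$$
with endpoints $\alpha<\beta$. Call $J$ \emph{complete} if $u(a,\beta)=y$ or $\beta=a$. For complete $J$,
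$$ w(a,\beta)=y(a-\beta)\le y(a-\alpha)\le w(a,\alpha), $$
and hence $\int_JP_c(a,b)\,db\le\int_J\Lambda$. Let $\chi$ be the indicator function of the set where $P_c(a,b)\le4\MM\Lambda(b)$. By Chebyshev's inequality, $\chi(a,\cdot)$ vanishes on at most a quarter of $J$. On the left half of $J$ we have $r\ge(a-\alpha)/2$. So for any function $\varphi\ge0$ on $[b_1,b_2]$,
\begin{equation}\label{sparse}
\int_Jr\varphi\,db\le(a-\alpha)|J|\inf_J\MM\varphi\le8\int_Jr\chi\,\MM\varphi\,db.
\end{equation}

Let $\tilde f(a,b)$ be the integral of $f'(y)$ over those $y\ge M$ for which $b$ lies in a complete component. Since $f'\ge0$ on $[M,\infty)$, we have $0\le\tilde f\le f_1(u)$. We sum \eqref{sparse} over the complete components and integrate against $f'(y)\,dy\,da$. This gives
$$ \iint_Qr\tilde f\varphi\,da\,db\le8\int\Big(\int rf_1(u)\chi\,da\Big)\MM\varphi\,db\le32\int\MM\Lambda\,\MM\varphi\,db. $$
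The last step holds because $rf_1(u)=-\partial_aP_c$ and $P_c(c,b)=0$. By duality and the maximal theorem,
\begin{equation}\label{complete}
\Big\|\int r\tilde f\,da\Big\|_{L^q(b_1,b_2)}\lesssim\|\Lambda\|_{L^q(b_1,b_2)}.
\end{equation}
In case (a) every component is complete, so $\tilde f=f_1(u)$ and we are done.

In case (b) put $m(a,b):=\min_{[b,b_2]}u(a,\cdot)$. The point $b$ lies in an incomplete component exactly when $y<m(a,b)$, so $f_1(u)=\tilde f+f_1(m)$. Let $b\le b_1+\rho$, and let $a_*$ be the least $a\in[a_1,c]$ with $m(a,b_1+\rho)\ge0$. If there is no such $a$, then $f_1(m(\cdot,b))=0$ and \eqref{complete} suffices. Otherwise $f_1(m(a,b))=0$ for $a<a_*$. For every $b'\in[b_1+\rho,b_2]$ we have $m(a,b)\le u(a,b')$ and $a-b\le2(a-b')$. Hence
$$ \int_{a_1}^crf_1(m(a,b))\,da\le2P_c(a_*,b')\le2P_c(a_1,b'). $$
Average in $b'$, and use $P_c\le\Lambda+w_b$ either at $a_1$ or at $a_*$. As $w(a_*,b_1+\rho)\ge0$, the left side is at most $2\Lambda+2B/\rho$. Together with \eqref{complete}, this proves (b).
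\end{proof}

Part (a) leads to a blowup criterion and an a priori estimate in which $f_1$ does not appear. Let $\TT_R:=\{0<b\le a\le R\}$.

\begin{proposition}\label{crit}
Let $0<R\le1$ and $W_R(b):=\sup_{b\le a\le R}|w_b(a,b)|$. Then
\begin{equation}\label{W}
\|W_R\|_{L^3(\eps,R)}\lesssim\|N_R(b,b)\|_{L^3(\eps,R)}\qquad(0<\eps<R),
\end{equation}
and the assumption $T<\infty$ implies $W_R\notin L^3(0,R)$.
\end{proposition}

\begin{proof}
The estimate follows from \eqref{PN} and Lemma \ref{key}(a) with $\Lambda(b)=N_R(b,b)$.

Suppose that $W_R\in L^3(0,R)$. By \eqref{null}, $|u|\lesssim r^{-1/3}$ on $\TT_R$, so $N_R$ is bounded by \eqref{growth}. Then $w_b$ is bounded below, and \eqref{null} shows that $u$ is bounded above. So $f_1(u)$ is bounded, and $|w_b|\le C_1$ on $\TT_R$ for some $C_1$.

Choose $r_0\le R$ with $r_0^2\sup_{|y|\le C_1+2}|f(y)|\le1/4$. By continuity there is $0<\eps<r_0/2$ such that $|w_b(r_0,b)|\le C_1+1$ for $-\eps\le b\le r_0$. Consider the region $\{-\eps\le b\le a\le r_0,\ t<T\}$. If $|u|\le C_1+2$ in this region up to some time, then \eqref{null} gives $|w_b|,|u|\le C_1+3/2$ up to that time. By continuity in time, $u$ is bounded on the whole region. The region contains all points with $t<T$ near $(T,0)$. In view of \eqref{strauss}, $u$ is bounded on $[0,T)\times\R^3$, contrary to the maximality of $T$.
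\end{proof}

Finally we introduce the flux. With $V:=r^2F(u)$ and $G:=uf(u)-2F(u)$, equation \eqref{null} gives
\begin{equation}\label{inout}
\partial_a(\tfrac12w_b^2)+\partial_bV=rG,\qquad\partial_b(\tfrac12w_a^2)+\partial_aV=-rG.
\end{equation}
Add these and integrate over a triangle. On the axis $w_a=-w_b$ and $V=0$, so for $0<b\le R\le1$,
\begin{equation}\label{energy}
E(R,b):=\int_b^R(\tfrac12w_a^2+V)(a,b)\,da=\int_b^R(\tfrac12w_b^2+V)(R,b')\,db'.
\end{equation}
In particular $E(R,b)$ is nonincreasing in $b$. On the cone put
$$h(a):=w(a,0),\qquad e(a):=\tfrac12h'(a)^2+V(a,0).$$
The functions $u$ and $w_b$ are bounded on the segment $a=1$, $0\le b\le1$. Hence \eqref{energy} and Fatou's lemma give $\int_0^1e\lesssim1$. Also $h(0+)=0$ by \eqref{strauss}.

Let $\nu:=1/10$ in case (i) and $\nu:=\min(1/10,\kappa/2)$ in case (ii). We measure the flux near the scale $R$ by
$$ \Phi(R):=R^\nu+\int_0^1\min\Big(\frac aR,\frac Ra\Big)^\nu e(a)\,da. $$
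By Fubini's theorem,
\begin{equation}\label{summable}
\int_0^1\Phi(R)\,\frac{dR}R\lesssim1.
\end{equation}
For $R\le a\le1$ we have $\int_0^a(a')^\nu e(a')\,da'\le(a^2/R)^\nu\Phi(R)$. The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{hardy}
|h(a)|\le\int_0^a|h'|\lesssim a^{1/2}(a/R)^{\nu/2}\Phi(R)^{1/2}\qquad(R\le a\le1).
\end{equation}

\section{Main argument in case (i)}

The following lemma replaces the Morawetz estimate. It uses only the sign of $f$. For $b\ge0$ and $\sigma>0$ with $b+2\sigma\le1$, consider the timelike segment
$$\Gamma(b,\sigma):=\{(b'+\sigma,b'):b\le b'\le b+\sigma\},$$
on which $r=\sigma$. Integrals over it are taken with respect to $b'$.

\begin{lemma}\label{side}
For $\Gamma=\Gamma(b,\sigma)$ and $C_f:=\sup_{|y|\le M}|f(y)|$,
$$ \min_\Gamma w\le\int_\Gamma(w_b)_-+C_f\sigma^3,\qquad\max_\Gamma w\ge-\int_\Gamma(w_b)_+-C_f\sigma^3. $$
\end{lemma}

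\begin{proof}
In the triangle $\{a'\ge b+\sigma\ge b',\ a'-b'\le\sigma\}$ between $\Gamma$ and the axis, \eqref{null} gives
$$ w(a',b')=w(a',a'-\sigma)+\int_{a'-\sigma}^{b'}\Big(w_b(\beta+\sigma,\beta)+\int_{a'}^{\beta+\sigma}rf(u(\alpha,\beta))\,d\alpha\Big)d\beta. $$
The vertex on the axis has $w=0$. We may therefore choose, among the points of the triangle with $w\le0$, a point $(a',b')$ of largest radius. At larger radii $u>0$, so $f(u)\ge-C_f$ in the double integral. This proves the first inequality. The second is proved in the same way with the signs reversed.
\end{proof}

By \eqref{summable} there is a sequence of scales $R\to0$ along which $\Phi(R)\log(1/R)\to0$. We work along this sequence, and the symbol $o(\cdot)$ refers to it. Put $\lambda:=(\Phi(R)/R)^{1/2}$. For small $R$,
\begin{equation}\label{small}
R^{-9/20}\le\lambda\le R^{-1/2},\qquad R^2\lambda^4\log^2(1/R)=o(1).
\end{equation}
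We shall find an outgoing ray at scale $R$ on which $w_b$ is of size $\lambda$.

\begin{proposition}\label{ray}
For $R$ small enough in the sequence, there is $b_0\in[R,2R]$ such that $\|w_b(b_0,\cdot)\|_{L^3(0,b_0)}\lesssim R^{1/3}\lambda$.
\end{proposition}

\begin{proof}
\emph{Step 1: away from the axis.} We claim that on the region $\Omega:=\{0\le b\le200R,\ b+R\le a\le1\}$,
\begin{equation}\label{outer}
N_1\le\lambda,\qquad u_-\lesssim\lambda(R/r)^{9/20}.
\end{equation}
Suppose that the first bound holds for all values of the second coordinate below $b$. Then $w(a,b)\ge h(a)-b\lambda$ by \eqref{PN}, so \eqref{hardy} gives the second bound at $b$. By \eqref{growth} and \eqref{small},
$$ N_1(a,b)\lesssim1+\lambda^5\log^2(1/R)\int_R^\infty r(R/r)^{9/4}\,dr=o(\lambda). $$
The claim follows by continuity in $b$. The same calculation shows that the integral of $r|f_2(u)|$ over any outgoing segment in $\Omega$ is $o(\lambda)$.

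\emph{Step 2: a bootstrap in the radius.} By \eqref{hardy}, $\int_0^{300R}|h'|\lesssim R\lambda$. The weak type $(1,1)$ inequality for $\MM$ provides $b_0\in[R,2R]$ such that
\begin{equation}\label{good}
\int_J|h'|\lesssim\lambda|J|\quad\hbox{for all intervals }J\hbox{ with }b_0\in J\subset[0,300R].
\end{equation}
Put $\omega(r):=\lambda(R/r)^{1/4}$ and, for $0<\tau\le R$,
$$ S_\tau:=\{b\ge0,\ |b-b_0|\le12r,\ \tau\le r\le16R\}. $$
Note that $S_R\subset\Omega$. Let $X$ be a large constant, and assume that
\begin{equation}\label{boot}
u_-\le X\omega(r)\quad\hbox{on }S_\tau .
\end{equation}
This holds for $\tau=R$ by Step 1. We will show that $u_-\lesssim\omega(\tau)$ on the edge $r=\tau$ of $S_\tau$. Here and in Steps 3--5 the constants are independent of $X$ and $\tau$, provided $R$ is small in terms of $X$.

By \eqref{growth}, \eqref{small} and \eqref{boot}, on $S_\tau$ we have
$$ r^2|f_2(u)|\le C_X\Big(r^2+R^2\lambda^4\log^2\frac1R\cdot\frac rR\log^2\Big(2+\frac Rr\Big)\,\omega(r)\Big)=o(1)\,\omega(r). $$
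A ray of either family, followed from a point of $S_\tau$ in the direction of increasing $r$, stays in $S_\tau\cup\Omega$ until it meets $a=1$ or $b=0$. Integrating along such rays, and using $f_1\ge0$ for the second inequality, we find
\begin{equation}\label{onesided}
|w_b-P_1|\le N_1\lesssim\omega(r),\qquad w_a\le|h'(a)|+C\omega(r)\qquad\hbox{on }S_\tau .
\end{equation}

\emph{Step 3: an upper bound for $w$.} We claim that
\begin{equation}\label{upper}
w_+(a,b)\lesssim r\omega(r)\quad\hbox{if }b\ge0,\ |b-b_0|\le\tfrac{11}2r,\ 2\tau\le r\le16R.
\end{equation}
Let $\Gamma=\Gamma(b,r/2)$ and $(a',b')\in\Gamma$, so that $b'\ge b$ and $a'\le a$. The path
$$(a,b)\to(a,b')\to(a',b')$$
lies in $S_\tau$. By \eqref{onesided}, \eqref{good} and $P_1\ge0$, we have $w(a',b')\ge w(a,b)-Cr\omega(r)$. Likewise $\int_\Gamma(w_b)_-\lesssim r\omega(r)$. The first inequality of Lemma \ref{side} now gives \eqref{upper}.

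\emph{Step 4: a bound for $P_1$.} We claim that
\begin{equation}\label{Pbound}
\Big(\frac1\rho\int_{b_1}^{b_1+\rho}P_1(b_1+4\rho,b)^6\,db\Big)^{1/6}\lesssim\omega(\rho)
\end{equation}
whenever $b_1\ge0$, $|b_1-b_0|\le9\rho$ and $\tau\le\rho\le2R$. Let $\rho_k:=2^k\rho$ and $c_k:=b_1+4\rho_k$, and let $n\ge0$ be the least integer with $\rho_n\ge R$. Then
$$ P_1(c_0,b)=\sum_{k<n}P_{c_{k+1}}(c_k,b)+P_1(c_n,b). $$
For $k<n$ we apply Lemma \ref{key}(b) with $q=6$ on $[c_k,c_{k+1}]\times[b_1,b_1+2\rho_k]$. Both \eqref{onesided} and \eqref{upper} hold on this rectangle, so $\Lambda+B/\rho_k\lesssim\omega(\rho_k)$. For the last term we apply the lemma on $[c_n,1]\times[b_1,b_1+2\rho_n]\subset\Omega$, with $\Lambda=\lambda$. On the edge $a=c_n$ we have $|w|\lesssim R\lambda$ by \eqref{outer} and \eqref{upper}, so again $\Lambda+B/\rho_n\lesssim\omega(\rho_n)$. Thus for each $0\le k\le n$, the $k$th term contributes $O(2^{k/6}\omega(\rho_k))=O(2^{-k/12}\omega(\rho))$ to the left side of \eqref{Pbound}. Summing proves the claim.

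\emph{Step 5: a lower bound for $w$.} Let $(a,b)\in S_\tau$ have radius $\tau$, and let $\Gamma=\Gamma(b,8\tau)$. Divide $[b,b+8\tau]$ into four intervals $[b_1,b_1+\rho]$ with $\rho=2\tau$. Each has $|b_1-b_0|\le18\tau=9\rho$. Since $P_1$ is nonincreasing in its first argument, \eqref{Pbound} and \eqref{onesided} give
$$ \int_\Gamma P_1+\int_\Gamma(w_b)_+\lesssim\tau\omega(\tau). $$
If $(a',b')\in\Gamma$, then $a'\ge a$, $b'\ge b$, and the path
$$(a,b)\to(a',b)\to(a',b')$$
lies in $S_\tau$. On its second leg, $P_1(a',\beta)\le P_1(\beta+8\tau,\beta)$. So \eqref{onesided} and \eqref{good} give $w(a',b')\le w(a,b)+C\tau\omega(\tau)$. The second inequality of Lemma \ref{side} now yields $w(a,b)\ge-C\tau\omega(\tau)$, as required.

\emph{Step 6: conclusion.} Fix $X$ larger than the last constant. By continuity in $\tau$, \eqref{boot} holds for all $0<\tau\le R$, and hence so do \eqref{onesided} and \eqref{Pbound}. Divide $[0,b_0)$ into the intervals $[b_0-4\rho,b_0-3\rho)$ with $\rho=(3/4)^jb_0/4$, $j\ge0$. We obtain
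$$ \int_0^{b_0}|w_b(b_0,b)|^3\,db\lesssim\sum_\rho\rho\,\omega(\rho)^3\lesssim R\lambda^3, $$
which proves the proposition.
\end{proof}

We can now finish case (i). The function $Z(\eps):=\|W_{b_0}\|_{L^3(\eps,b_0)}$ is continuous on $(0,b_0]$ and vanishes at $b_0$. Suppose that $Z(\eps)\le XR^{1/3}\lambda$, where $X$ is a new large constant. By \eqref{null}, $|u|\le X\lambda(R/r)^{1/3}$ for $\eps\le b<a\le b_0$. So for $\eps\le b\le b_0$, \eqref{growth} and \eqref{small} give
\begin{align*}
\int_b^{b_0}r|f_2(u)|\,da&\le C_X\Big(R^2+\lambda^5\log^2\frac1R\int_0^{2R}r\Big(\frac Rr\Big)^{5/3}\log^2\Big(2+\frac Rr\Big)dr\Big)\\
&=o(\lambda).
\end{align*}
Then \eqref{W} and Proposition \ref{ray} give $Z(\eps)\lesssim R^{1/3}\lambda$, with a constant independent of $X$ if $R$ is small. By continuity this bound holds for all $\eps$. Hence $W_{b_0}\in L^3(0,b_0)$, which contradicts Proposition \ref{crit}. This proves Theorem \ref{main} in case (i).

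\section{Main argument in case (ii)}

The aim of this section is to improve \eqref{strauss} by a power of $r$. Fix $0<b_*\le1/2$, and replace $(a,b)$ by $(a-b_*,b-b_*)$. This moves the vertex to the earlier point $(T-2b_*,0)$. The solution is now smooth on the closed triangle $0\le b\le a\le1$, so \eqref{energy} holds also for $b=0$. The edge $a=1$ lies in $1\le t\le3$, so $u$ and $w_b$ are bounded there uniformly in $b_*$. We define $h$, $e$ and $\Phi$ from the new cone $b=0$. Then \eqref{summable}, \eqref{hardy} and all the estimates below hold uniformly in $b_*$.

\begin{proposition}\label{layer}
Let $s:=\log(1/R)\ge1$. Then
$$ E(R,0)\lesssim\Phi(R)+\big(s\,\Phi(R)\big)^{5/3}. $$
\end{proposition}

\begin{proof}
Write $\Phi=\Phi(R)$ and put
$$ \Lambda:=(s\Phi)^{5/6}R^{-1/2}\ge1,\qquad\rho:=\frac{\delta R}{1+s^{5/3}\Phi^{2/3}}, $$
where $0<\delta\le1/4$ is a small constant. We treat separately the interior $b\ge\rho$ and a layer of width $2\rho$ along the cone.

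\emph{Step 1: the interior.} Multiply the second identity in \eqref{inout} by $r^\nu$ and integrate over $\TT_R$. This gives
\begin{multline*}
\int_0^R(R-b)^\nu V(R,b)\,db+\iint_{\TT_R}r^{\nu-1}\Big(\frac\nu2w_a^2+r^2(G-\nu F)\Big)\,da\,db\\
=\frac12\int_0^Ra^\nu h'(a)^2\,da\le R^\nu\Phi.
\end{multline*}
By hypothesis $G-\nu F\ge\nu F-C$. Since $r^{\nu-1}\ge R^{\nu-1}$ and $R^3\le\Phi$, we obtain
$$\int_0^{R/2}V(R,b)\,db\lesssim\Phi,\qquad\int_0^RE(R,b)\,db\lesssim R\Phi.$$
As $E(R,b)$ is nonincreasing in $b$, it follows that
\begin{equation}\label{interior}
E(R,\rho)+\int_0^\rho V(R,b)\,db\lesssim\frac R\rho\,\Phi.
\end{equation}

\emph{Step 2: the restricted part of $f$ in the layer.} We claim that, for a suitable constant $X\ge1$ and $\delta\le1/X$,
\begin{equation}\label{Nlayer}
N_1(R,b)\le X\Lambda\qquad(0\le b\le2\rho).
\end{equation}
Suppose that this holds for all values below some $b\le2\rho$, and let $R\le a\le1$. Then $w(a,b)\ge h(a)-bX\Lambda$ by \eqref{PN}. Since $a-b\ge a/2$, it follows that
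$$ u(a,b)\ge u(a,0)-y(a),\qquad y(a):=\frac{2b}a\big(|u(a,0)|+X\Lambda\big). $$
By \eqref{hardy}, $|u(a,0)|\lesssim(\Phi/R)^{1/2}$. The denominator in the definition of $\rho$ exceeds both $s^{5/3}\Phi^{2/3}$ and $s^{5/6}\Phi^{1/3}$. Therefore
$$ y(a)\lesssim\delta X\,\frac Ra\,s^{-5/6}\Phi^{1/6}R^{-1/2}. $$
We apply \eqref{lip} with $v=u(a,0)$, noting that $\ell\lesssim s$ by \eqref{strauss}. This gives
$$ N_1(R,b)\lesssim1+s^{5/6}\int_R^1a^{-2/3}V(a,0)^{5/6}\,da+s^5\int_R^1a\,y(a)^5\,da. $$
By H\"older's inequality, the first integral is at most
$$ \Big(\int_R^1(R/a)^\nu V(a,0)\,da\Big)^{5/6}\Big(\int_R^\infty a^{-4}(a/R)^{5\nu}\,da\Big)^{1/6}\lesssim\Phi^{5/6}R^{-1/2}. $$
The term containing $y$ is $O((\delta X)^5\Lambda)$. Thus $N_1(R,b)\le C_2\Lambda$, with $C_2$ independent of $X$ and $\delta$. We fix $X>C_2$ and $\delta=\min(1/4,1/X)$. Then \eqref{Nlayer} follows by continuity in $b$.

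\emph{Step 3: the unrestricted part.} By \eqref{Nlayer} and \eqref{PN}, Lemma \ref{key}(b) applies on $[R,1]\times[0,2\rho]$ with $q=2$ and the constant $X\Lambda$. By \eqref{energy},
$$B^2\le\rho\int_\rho^{2\rho}w_b(R,b)^2\,db\le2\rho E(R,\rho).$$
Since $\rho\Lambda^2\le\Phi$, we conclude that
$$ \int_0^\rho w_b(R,b)^2\,db\lesssim\rho\Lambda^2+E(R,\rho)\le\Phi+E(R,\rho). $$
Together with \eqref{energy} and \eqref{interior}, this gives $E(R,0)\lesssim R\Phi/\rho$, which is the assertion.
\end{proof}

We now turn Proposition \ref{layer} into a differential inequality. For $s\ge1$ and $R=\exp(-s)$, let
$$ Y(s):=\int_0^R\Phi(R')\,\frac{dR'}{R'}>0,\qquad\hbox{so that}\quad Y'(s)=-\Phi(R). $$
Fubini's theorem gives $E(R,0)\lesssim Y(s)\lesssim E(R,0)+\Phi(R)$. By the proposition, $Y\lesssim|Y'|+(s|Y'|)^{5/3}$. Hence $Z:=Y^{2/5}$ satisfies
$$ Z'\le-\theta\min(Z,1/s) $$
for some constant $0<\theta<1/2$. Also $Z(1)\lesssim1$ by \eqref{summable}.

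Because $\int^\infty ds/s$ diverges, there is $s_1$ with $2/\theta\le s_1\lesssim1$ and $s_1Z(s_1)<1$. As long as $sZ<1$ and $s\ge s_1$, we have $Z'\le-\theta Z$ and so $(sZ)'<0$. The inequality $sZ<1$ therefore persists, and $Z(s)\lesssim\exp(-\theta s)$. Consequently $E(R,0)\lesssim R^{2\theta}$. Since $h(R)^2\le2RE(R,0)$, we get $|u(R,0)|\lesssim R^{-1/2+\theta}$.

We return to the original coordinates. Since $b_*$ was arbitrary, and \eqref{strauss} covers radii comparable to $1$, we have shown that
$$ |u|\lesssim r^{-1/2+\theta}\quad\hbox{on }\TT_{1/2}. $$
By \eqref{growth}, it follows that $|f_2(u)|\lesssim1+r^{-2+\theta}|u|$ on $\TT_{1/2}$.

Let $0<\eps<R\le1/2$, and let $W$ be the restriction of $W_R$ to $(\eps,R)$. This is a bounded function. By \eqref{null}, $|u(a,b)|\le\MM W(b)$ for $\eps<b<a\le R$. Therefore
$$ N_R(b,b)\lesssim|w_b(R,b)|+1+R^\theta\MM W(b). $$
Inserting this into \eqref{W} and using the maximal theorem, we obtain
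$$ \|W_R\|_{L^3(\eps,R)}\lesssim1+\|w_b(R,\cdot)\|_{L^3(0,R)}+R^\theta\|W_R\|_{L^3(\eps,R)}. $$
Fix $R$ so small that the last term can be absorbed, and let $\eps\to0$. Then $W_R\in L^3(0,R)$, which contradicts Proposition \ref{crit}. Theorem \ref{main} is now proved in both cases. \qed

\end{document}
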